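\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}

\title{Counting periodic orbits of symplectic billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Albers and Tabachnikov that a symplectic billiard in $\R^{2n}$ has at least $2n$ trajectories of period three and at least $2n$ of period four. One argument covers both periods, strict convexity is not needed, and the only topological input is the Borsuk--Ulam theorem for cyclic groups. For positively curved tables, the method also gives $(n-1)(k-1)$ trajectories of every odd prime period $k$.
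\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Closed trajectories of the usual billiard are found by extremizing the perimeter of an inscribed polygon. If the table lies in the symplectic space $(\R^{2n},\omega)$, one may extremize the symplectic area instead. The resulting system is the {\it symplectic billiard} of Albers and Tabachnikov \cite{AT}: a chord $xy$ is followed by $yz$ when $xz$ has the characteristic direction of the boundary at $y$.

The paper \cite{AT} establishes many properties of this system. Our subject is its concluding result, Theorem 12: {\it a smooth strictly convex table in $\R^{2n}$ carries at least $2n$ trajectories of period $3$ and at least $2n$ of period $4$}, counted up to cyclic shift and reversal.

The known proofs treat the two periods separately, and each determines the homotopy type of a space of polygons. For period 3, \cite{AT} relies on Tabachnikov's work on outer billiards \cite{Ta}, where two auxiliary gradient flows deform inscribed triangles to equilateral ones and then move these into complex lines. For period 4, \cite{AT} passes to pairs of affine diameters, proves that a diameter depends smoothly on its direction and that the reduction creates no false critical points, and retracts the resulting space to a sphere. Both arguments end with Lusternik--Schnirelman theory on a manifold with boundary and the topology of a lens space. Recently Albers, Chavez Caliz, and Tabachnikov \cite{ACT} found a shorter approach to period 4 through Minkowski billiards. It finds the homotopy type from a projection with contractible fibers, and it does not cover triangles.

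The point of this note is that the homotopy type is not needed. A lower bound requires only an equivariant map {\it from} a sphere {\it into} the polygons of positive area, and there is an evident one: take a regular polygon in a complex line and project it radially to the boundary of the table.

Section \ref{small} contains the complete proof. Given the classical counting principle for critical points (Lemma \ref{count}, which we also prove), the result, Theorem \ref{main}, takes three short paragraphs. The area function, and the restriction to polygons whose area is bounded away from zero, are taken from \cite{Ta,AT}. For quadrilaterals, the expression of the area through the diagonals appears in \cite{AT,ACT}. Regular polygons were used by Karasev \cite{Ka}, for the usual billiard, to bound an equivariant index from below.

Section \ref{prime} is a by-product and is not needed for Theorem \ref{main}. For an arbitrary period, \cite{AT} provides one trajectory and predicts many more, by analogy with the usual billiard \cite{FT}. For period $2r$, with $r$ an odd prime, more than $(n-1)(r-1)$ are obtained in \cite{ACT}. Theorem \ref{odd} gives a bound of this kind for odd prime periods. We know of no earlier bound that grows with an odd period when $n\ge 2$.

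\section{Triangles and quadrilaterals} \label{small}

\subsection{The map and the area function} \label{def}

Identify $\R^{2n}$ with $\C^n$ and write $J$ for multiplication by $i$, so that $\omega(u,v)=\langle Ju,v\rangle$. Let $M$ be the smooth boundary of a compact convex body with the origin in its interior, and let $\nu_x$ be the outer unit normal at $x\in M$. The characteristic direction at $x$ is spanned by $J\nu_x$. The phase space is
$$
\P=\{(x,y)\in M\times M \mid \omega(\nu_x,\nu_y)>0\}.
$$
If $(x,y)\in\P$, then $\langle \nu_x,J\nu_y\rangle<0$, so the line $x+tJ\nu_y$ enters the interior of the body at $x$. It leaves through exactly one other point $z\in M$, where $\langle\nu_z,J\nu_y\rangle>0$, that is, $(y,z)\in\P$. The symplectic billiard map is $(x,y)\mapsto(y,z)$.

For a polygon $z=(z_j)\in M^k$, with indices mod $k$, put $\nu_j=\nu_{z_j}$ and denote the diagonals by $d_j=z_{j+1}-z_{j-1}$. Then $z$ is a $k$-periodic trajectory exactly when, for all $j$,
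\begin{equation} \label{traj}
d_j=t_jJ\nu_j\ \text{ with }\ t_j\neq0, \qquad \omega(\nu_j,\nu_{j+1})>0 .
\end{equation}
Reversing the order of the vertices reverses the last inequality. Hence solutions of \eqref{traj} that differ modulo the group $\Z_k$ of cyclic shifts also differ modulo the dihedral group, and it suffices to count $\Z_k$-orbits.

Consider the $\Z_k$-invariant function
$$
F(z)=\sum_{j}\omega(z_j,z_{j+1})
$$
on $M^k$. Its derivative in the variable $z_j$ along $v\in T_{z_j}M$ is $\omega(v,d_j)=\langle v,-Jd_j\rangle$. Therefore
\begin{equation} \label{crit}
z \text{ is critical for } F \quad\Longleftrightarrow\quad d_j=t_jJ\nu_j\ \text{ with }\ t_j\in\R\ \text{ for all } j.
\end{equation}

\subsection{Counting critical points} \label{LS}

By a {\it free sphere} we mean the unit sphere $S\subset\R^q$ of an orthogonal representation of $\Z_k$, $k\ge2$, such that the action on $S$ is free. We use the Borsuk--Ulam theorem in the following form, see \cite{Do,Got}:
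\begin{center}
{\it every continuous equivariant map of a free sphere to itself is onto.}
\end{center}
(The Lefschetz number of an equivariant map is divisible by $k$, whereas a map that omits a point is null-homotopic and has Lefschetz number 1.)

The next lemma is not new. It is the Lusternik--Schnirelman principle, in the version based on the genus of Krasnoselskii and Schwarz \cite{Kr,Sch}. We include a direct proof.

\begin{lemma} \label{count}
Let $\Z_k$ act by isometries on a closed Riemannian manifold, and let $F$ be a smooth invariant function. Let $N$ be a compact $\Z_k$-invariant subset on which the action is free and which the forward gradient flow of $F$ maps into itself. If there is a continuous equivariant map $f:S\to N$ from a free sphere $S\subset\R^q$, then $N$ contains at least $q$ orbits of critical points of $F$.
\end{lemma}

\begin{proof}
Suppose that the set $C$ of critical points in $N$ has fewer than $q$ orbits. Choose $r>0$ so that the points of $C$ are more than $3r$ apart, and $\delta>0$ so that $|\nabla F|\ge\delta$ at all points of $N$ at distance at least $r$ from $C$. For $c\in C$, set
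\begin{align*}
B_c&=\{x\mid \dist(x,c)<r,\ |F(x)-F(c)|<\delta r/2\},\\
V_c&=\{u\in S\mid \text{the forward gradient line of $f(u)$ meets $B_c$}\}.
\end{align*}
The sets $V_c$ are open, and $V_{gc}=gV_c$ for $g\in\Z_k$. They cover $S$, since a gradient line in the compact set $N$ accumulates at a critical point. A gradient line in $N$ that goes from $B_c$ to another set $B_{c'}$ crosses the shell $r\le\dist(\cdot,c)\le2r$, where $F$ gains at least $\delta r$. This forces $F(c')>F(c)$. So the sets $V_c$ belonging to one orbit are pairwise disjoint.

Choose vectors $v_c\in\R^q$ with $v_{gc}=gv_c$ so that any selection of them, at most one from each orbit, is linearly independent. This is done one orbit at a time: the new vector need only avoid the spans of the earlier selections, which form a finite invariant union of proper subspaces. Now put
$$
h(u)=\sum_{c\in C}\dist(u,S\setminus V_c)\,v_c .
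$$
For each $u\in S$, some term is non-zero, and each orbit contributes at most one such term. Thus $h$ never vanishes, and its image lies in a finite union of proper subspaces. The equivariant map $h/|h|:S\to S$ is not onto, a contradiction.
\end{proof}

\subsection{The lower bound} \label{bound}

\begin{theorem} \label{main}
Let $M\subset\R^{2n}$ be the smooth boundary of a compact convex body, and let $k=3$ or $4$. The symplectic billiard in $M$ has at least $2n$ trajectories of least period $k$, distinct up to cyclic shift and reversal.
\end{theorem}

\begin{proof}
For every $j$,
\begin{equation} \label{diag}
\omega(d_j,d_{j+1})=\omega(z_{j-1},z_j)+\omega(z_j,z_{j+1})+\omega(z_{j+1},z_{j+2})+\omega(z_{j+2},z_{j-1})=F(z);
\end{equation}
for $k=3$ the fourth summand is zero. A polygon fixed by a non-trivial shift is fixed by the shift by two, so it has $d_j=0$ and $F=0$. Thus $\Z_k$ acts freely on $\{F>0\}$.

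Let $z$ be a critical point with $F(z)>0$. By \eqref{crit} and \eqref{diag},
$$
0<F(z)=t_j\,\langle\nu_j,z_j-z_{j+2}\rangle=t_jt_{j+1}\,\omega(\nu_j,\nu_{j+1}).
$$
The scalar product is non-negative by convexity. Hence all $t_j$ are positive, and then so are all $\omega(\nu_j,\nu_{j+1})$. By \eqref{traj}, $z$ is a trajectory, and its least period is $k$ because the action is free.

Let $\zeta=e^{2\pi i/k}$. Multiplication by $\zeta$ makes $S^{2n-1}\subset\C^n$ a free sphere. For $u\in S^{2n-1}$, let $f(u)$ be the polygon with the vertices $z_j=\rho_j\zeta^ju\in M$, $\rho_j>0$. The map $f$ is continuous and equivariant, and
$$
F(f(u))=\sin\frac{2\pi}{k}\,\sum_j\rho_j\rho_{j+1}>0 .
$$
Lemma \ref{count}, applied to $N=\{F\ge\min F\circ f\}\subset M^k$, completes the proof.
\end{proof}

\section{Odd prime periods} \label{prime}

For $k\ge5$, identity \eqref{diag} fails, and a critical polygon of positive area may backtrack. We therefore apply Lemma \ref{count} to a different set $N$. Throughout this section, $k$ is an odd prime and $M$ has positive definite second fundamental form. In particular, the Gauss map is a diffeomorphism, and there is $a>0$ such that
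\begin{equation} \label{curv}
\langle\nu_x,x-y\rangle\ge a|x-y|^2\quad\text{for all } x,y\in M.
\end{equation}

\subsection{A gradient flow that preserves the phase space} \label{flow}

For planar twist maps, the gradient flow of the action preserves order, see \cite{Gol}. The following lemma plays a similar role here. We use the second fundamental form $\langle d\nu(v),v'\rangle$ as the Riemannian metric on each factor of $M^k$, and we write
$$
w_j=\omega(\nu_j,\nu_{j+1}),\qquad W=\sum_jw_j,\qquad N_\eps=\{z\in M^k\mid W\ge\eps,\ w_j\ge0\text{ for all }j\}.
$$

\begin{lemma} \label{trap}
For all small $\eps>0$, the forward gradient flow of $F$ maps $N_\eps$ into itself, and every critical point of $F$ in $N_\eps$ is a $k$-periodic trajectory.
\end{lemma}

\begin{proof}
With this metric, the flow moves $\nu_j$ with velocity equal to the tangential part of $-Jd_j$. That is, $\dot\nu_j=-Jd_j-\lambda_j\nu_j$, where $|\lambda_j|\le|d_j|$. Hence, by \eqref{curv},
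\begin{equation} \label{wdot}
\begin{aligned}
\dot w_j&=\langle\nu_{j+1},z_{j+1}-z_{j-1}\rangle+\langle\nu_j,z_j-z_{j+2}\rangle-(\lambda_j+\lambda_{j+1})w_j\\
&\ge a\big(|d_j|^2+|d_{j+1}|^2\big)-\big(|d_j|+|d_{j+1}|\big)|w_j|.
\end{aligned}
\end{equation}
In particular, $\dot w_j\ge-{\rm const}\,|w_j|$, and the inequalities $w_j\ge0$ persist by Gronwall's lemma.

Let $D=\max_j|d_j|$. Where all $w_j\ge0$, summing \eqref{wdot} gives $\dot W\ge2D(aD-W)$. Since $k$ is odd, the diagonals connect all the vertices, so $|\nu_j-\nu_0|\le{\rm const}\,D$. Consequently
$$
W=\sum_j\omega(\nu_j-\nu_0,\nu_{j+1}-\nu_0)\le bD^2,
$$
where $b>0$ depends only on $M$ and $k$. Let $0<\eps<a^2/b$. At a point of $N_\eps$ with $W=\eps$, one has $aD\ge a\sqrt{\eps/b}>\eps$, and so $\dot W>0$. This proves the first claim.

At a critical point all $\dot w_j$ vanish. If some $w_j=0$, then \eqref{wdot} gives $z_{j+2}=z_j$, whence $w_{j+1}=-w_j=0$. Continuing, we get $W=0$, which is impossible in $N_\eps$. So all $w_j$ are positive. Also $d_j\ne0$, since otherwise $w_{j-1}=-w_j$. Together with \eqref{crit}, this is \eqref{traj}.
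\end{proof}

\subsection{A larger sphere of polygons} \label{large}

\begin{theorem} \label{odd}
Let $M\subset\R^{2n}$ be a smooth closed convex hypersurface with positive definite second fundamental form, and let $k$ be an odd prime. The symplectic billiard in $M$ has at least $\max\{2n,(n-1)(k-1)\}$ trajectories of least period $k$, distinct up to cyclic shift and reversal.
\end{theorem}

\begin{proof}
A polygon fixed by a non-trivial shift is constant, so $\Z_k$ acts freely on $N_\eps$. Suppose that to each point of a free sphere in $\R^q$ we assign, continuously and equivariantly, vectors $p_j\in\C^n$, $j\in\Z_k$, with $\omega(p_j,p_{j+1})>0$. Taking the points of $M$ with the normals $p_j/|p_j|$ maps this sphere into $N_\eps$ for small $\eps$. Lemmas \ref{count} and \ref{trap} then give $q$ trajectories. The choice $p_j=\zeta^ju$, where $\zeta=e^{2\pi i/k}$ and $u\in S^{2n-1}$, gives $q=2n$.

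For the second bound, let $n\ge2$ and $m=(k-1)/2$. The action $u_l\mapsto\zeta^lu_l$ is free on the unit sphere of the space of tuples $(u_1,\dots,u_m)$, $u_l\in\C^{n-1}$. This space has real dimension $(n-1)(k-1)$. The polygon $y_j=\sum_l\zeta^{lj}u_l$ in $\C^{n-1}$ depends equivariantly on a point of the sphere, and
$$
A:=\frac1k\sum_j\omega(y_j,y_{j+1})=\sum_{l=1}^m|u_l|^2\sin\frac{2\pi l}{k}>0 .
$$
We use the remaining complex coordinate to spread this area evenly over the sides. The numbers $A-\omega(y_j,y_{j+1})$ add up to zero, so there is a unique real $k$-periodic sequence $s_j$ with zero mean such that $s_{j+1}-s_j=A-\omega(y_j,y_{j+1})$. It depends continuously and equivariantly on $y$. The vectors $p_j=(1+is_j,\,y_j)\in\C\times\C^{n-1}$ satisfy
$$
\omega(p_j,p_{j+1})=s_{j+1}-s_j+\omega(y_j,y_{j+1})=A>0,
$$
as required.
\end{proof}

\begin{remark}
{\rm Every integer greater than 2 is divisible by 4 or by an odd prime. So, if multiple trajectories are admitted, as they are in \cite[Theorem 11]{AT}, a positively curved table has at least $2n$ trajectories of every period greater than 2.}
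\end{remark}

\end{document}
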